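\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{propos}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\theoremstyle{remark}
\newtheorem{clm}{Claim}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\sub}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}

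\title{On adjoining families of elementary embeddings of $V_{\lambda+2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlutzenberg proved that an $I_0$-embedding, restricted to the subsets of $V_{\lambda+1}$, can be adjoined to $L(V_{\lambda+1})$ without adding a subset of $V_{\lambda+1}$. This gives a model of ZF with a non-trivial elementary embedding $V_{\lambda+2}\to V_{\lambda+2}$.

We determine which families of $I_0$-embeddings can be adjoined in this way. A family adds no subset of $V_{\lambda+1}$ exactly when the set of restrictions of its members to $V_\lambda$ lies in $L(V_{\lambda+1})$, and it then adds no function from $V_{\lambda+1}$ into $L(V_{\lambda+1})$. The family need not be wellorderable. The theorem holds over every model of $V=\HOD_{V_{\lambda+1}}$, for embeddings with enough common fixed points.

We draw three consequences. An embedding $j$ of $L(X,V_{\lambda+1})$ can be adjoined in this way iff $\langle j^n(X)\rangle_{n<\om}$ belongs to that model. The axiom $I_0$ suffices for the consistency of an embedding of $V_{\lambda+2}$ whose square roots have stationarily many critical points. Finally, an ultraexacting cardinal yields an inner model which includes HOD and has a non-trivial embedding of some $V_{\lambda'+2}$.
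\end{abstract}

\section{Kunen's theorem without choice}

Kunen \cite{kunen} proved in $\ZFC$ that no rank $V_{\lambda+2}$ has a non-trivial elementary self-embedding. For about fifty years it was unknown whether this needs the Axiom of Choice. Schlutzenberg \cite{S} showed that it does, granted the consistency of Woodin's axiom $I_0$, which asks for an elementary
\[ j:L(V_{\lambda+1})\to L(V_{\lambda+1}) \]
with critical point below $\lambda$. He proved a preservation theorem: the restriction of $j$ to $V_{\lambda+2}\cap L(V_{\lambda+1})$ can be adjoined to $L(V_{\lambda+1})$ without enlarging $V_{\lambda+2}$.

Goldberg \cite{G} proved reversals of the resulting consistency statement. He also showed that over $\ZF+\DC$, an embedding of $V_{\lambda+3}$ is strictly stronger than $I_0$. Since then Jeon \cite{jeon} has used Schlutzenberg's model to obtain a cofinal Reinhardt embedding without Power Set. Aguilera, Bagaria, Goldberg and L\"ucke \cite{ABGL} have shown that $I_0$ is equiconsistent with the ultraexacting cardinals of \cite{ABL}. To our knowledge, the preservation theorem itself has remained a theorem about one embedding of one model. This leaves several questions:
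\begin{itemize}
\item[--] Can two embeddings be adjoined at once? Which families can?
\item[--] Does preservation hold for models larger than $L(V_{\lambda+1})$?
\item[--] How much of the reflection that comes from an embedding of $V_{\lambda+3}$ is already consistent relative to $I_0$?
\end{itemize}
We answer the first two by giving necessary and sufficient conditions. On the third we obtain a reflection property that fails when pushed one step further, in any model of $V_{\lambda+2}\sub L(V_{\lambda+1})$. We do not obtain an embedding of $V_{\lambda+3}$.

The results are stated in \S\ref{sec:overview}, and \S\ref{sec:background} contains definitions and elementary facts. The general preservation theorem is stated and proved in \S\ref{sec:main}. We apply it to $L(X,V_{\lambda+1})$ in \S\ref{sec:LX}, to ultraexacting cardinals in \S\ref{sec:HOD}, and to relative consistency in \S\ref{sec:con}.

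\subsection{Notation}

The background theory is $\ZF$ unless we say otherwise. Any classes mentioned in a hypothesis may be used in Separation and Replacement. An ordinal is \emph{even} if it has the form $\delta+2n$ with $\delta$ a limit and $n<\om$. We use a definable flat pairing function throughout. Thus finite sequences from $V_{\lambda+1}$, and maps $V_\lambda\to V_\lambda$, count as elements of $V_{\lambda+1}$.

By $\lambda$-$\DC$ we mean the following. Suppose that each sequence of length ${<\lambda}$ from a set $Y$ is assigned a non-empty set of successors in $Y$. Then there is $\vec y:\lambda\to Y$ such that $\vec y(\beta)$ is a successor of $\vec y\rest\beta$ for all $\beta<\lambda$.

Let $e:V_{\lambda+2}\to V_{\lambda+2}$ be elementary. We write
\[ \mu_e=\{A\sub V_{\lambda+1}: e\rest V_\lambda\in e(A)\}. \]
Each $A\sub V_{\lambda+1}$ codes, through its sections, a $V_{\lambda+1}$-indexed set of pairs of elements of $V_{\lambda+2}$. We let $e(e)$ be the union of the sets coded by $e(A)$, as $A$ ranges over the codes for subsets of the graph of $e$. If $e(e)=j$, then $e$ is a \emph{square root} of $j$. This is the analogue at $\lambda+2$ of the notion used by Laver \cite{laver}.

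\section{$\ZF$ + many embeddings $V_{\lambda+2}\to V_{\lambda+2}$}\label{sec:overview}

We first state the preservation theorem for the models of most interest. The general version is Theorem \ref{tm:main}.

\begin{dfn}\label{dfn:LX}
Let $\lambda$ be even and let $W=L(X,R)$ be an inner model, where $R=V_{\lambda+1}^W$ and $X\sub R$. Write $N=V_{\lambda+2}^W$. A \emph{$\lambda$-embedding} of $W$ is an elementary $j:W\to W$ with $j(\lambda)=\lambda$ and $j\rest V_\lambda^W\in W$. We call $j\rest V_\lambda^W$ the \emph{trace} of $j$, and also of $j\rest N$. For a set $\Ff$, let $W(\Ff)$ be the least inner model that includes $W$ and has $\Ff$ as an element.
\end{dfn}

\begin{tm}\label{tm:families}
Let $W$ be as above. Let $\Ff$ be a set of maps of the form $j\rest N$, where $j$ is a $\lambda$-embedding of $W$ with $j(X)=X$. The following are equivalent:
\begin{enumerate}
\item The set of traces of members of $\Ff$ belongs to $W$.
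\item $V_{\lambda+2}^{W(\Ff)}=N$.
\item Every function $R\to W$ in $W(\Ff)$ belongs to $W$.
\end{enumerate}
\end{tm}

Schlutzenberg's theorem \cite[Theorem 4.2]{S} is clause 2 for $X=\emptyset$ and $\Ff$ a singleton. In that case he also shows that each function $R\to W$ in the extension agrees with one in $W$ on a set of measure one \cite[Theorem 4.4]{S}. Clause 3 removes the exceptional set. If $R=V_{\lambda+1}$, then clause 1 holds for every family indexed by $V_\lambda$. So any $\lambda$ many $I_0$-embeddings can be adjoined together.

The case treated in \cite{S} is one instance of a question of Woodin \cite[Remark 26]{woodin}, as to whether adjoining a proper embedding must enlarge $V_{\lambda+2}$. The next theorem settles this for all of the models $L(X,V_{\lambda+1})$, with no assumption that $X$ is fixed. Here $j^n$ is the $n$-fold composition.

\begin{tm}\label{tm:single}
Let $j$ be a $\lambda$-embedding of $W=L(X,R)$. The following are equivalent:
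\begin{enumerate}
\item $V_{\lambda+2}^{W(j\upharpoonright N)}=N$.
\item $\langle j^n(A)\rangle_{n<\om}\in W$ for every $A\in N$.
\item $\langle j^n(X)\rangle_{n<\om}\in W$.
\end{enumerate}
\end{tm}

Clause 2 is the condition that distinguishes Woodin's proper embeddings from the weakly proper ones; see \cite{woodin,dimonte}. So a proper embedding of $L(X,V_{\lambda+1})$ never enlarges $V_{\lambda+2}$, and among weakly proper embeddings this characterizes properness.

Our relative consistency result has the same hypothesis as that of \cite{S} and a stronger conclusion.

\begin{tm}\label{tm:con}
The theory $\ZFC+I_0$ is equiconsistent with $\ZF$ together with the following statement. There are a limit ordinal $\lambda$ and a non-trivial elementary $j:V_{\lambda+2}\to V_{\lambda+2}$ such that $\lambda$-$\DC$ holds, $V_{\lambda+2}\sub L(V_{\lambda+1})$, and
\begin{itemize}
\item[$(\dagger)$] for $\mu_j$-almost every $\ell$ and every $\alpha<\lambda$, there is a square root $e:V_{\lambda+2}\to V_{\lambda+2}$ of $j$ with $e\rest V_\alpha=\ell\rest V_\alpha$.
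\end{itemize}
\end{tm}

The map $\ell\mapsto\crit(\ell)$ projects $\mu_j$ to the normal measure derived from $j$. So $(\dagger)$ makes $\crit(j)$ a stationary limit of critical points of embeddings of $V_{\lambda+2}$. The usual source of such square roots is a $\Sigma_1$-elementary embedding of $V_{\lambda+3}$, which is out of reach of $I_0$ in the presence of $\DC$ \cite[Theorem 6.19]{G}. The statement in Theorem \ref{tm:con} becomes inconsistent if $\alpha=\lambda$ is allowed in $(\dagger)$; see Proposition \ref{prop:null}.

Since the general theorem is not tied to constructibility, it also gives a direct implication.

\begin{tm}\label{tm:HOD}
Assume $\ZFC$ and let $\lambda$ be ultraexacting. Then there are an inner model $M$ with $\HOD\sub M\sub\HOD_{V_{\lambda+1}}$ and a limit ordinal $\lambda'$ such that $M$ satisfies $\lambda'$-$\DC$ and has a non-trivial elementary embedding $V_{\lambda'+2}^M\to V_{\lambda'+2}^M$.
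\end{tm}

Here is the idea of the proof. We make $R$ countable in a generic extension $W[g]$ and iterate $W$ for $\om$ steps. Every member of the family is used infinitely often, including the members that appear only in its images. In the limit model, each embedding can then be read off from the steps at which it was used. It follows that the limit model and the limit family are definable over $W[g]$. An induction shows that the iteration map preserves everything constructed from the family. So a subset of $R$ constructed from the family lies in both $W[g]$ and $V$, and hence in $W$.

Several ingredients come from earlier work. Claims \ref{clm:stable}--\ref{clm:wf} adapt to families the iterability proof of \cite[Lemma 4.1]{S}, which builds on \cite{woodin}. Reading a measure off the tail of an iteration goes back to Kunen \cite{kunen_it}. Passing from ultraexacting cardinals to embeddings of hulls follows \cite{ABGL}. The preservation argument in \cite{S} uses the single iteration $j,j(j),\dots$, whose traces form a sequence in the model that $j$ merely shifts. A general family has no such distinguished iteration. We replace that argument by the generic iteration, a covering property (Claim \ref{clm:descent}) and an induction on infinitary sentences (Claim \ref{clm:truth}).

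\section{Background}\label{sec:background}

We need the canonical extension of Goldberg and Schlutzenberg \cite{GS}, in the form given in \cite[Remark 2.2]{S}.

\begin{fact}\label{fact:plus}
For even $\lambda$ there is an assignment of a map $k^+:V_{\lambda+1}\to V_{\lambda+1}$ to each $k\in V_{\lambda+1}$, definable over $V_{\lambda+1}$ by a fixed formula, with the following property. If $W$ is an inner model, $e:V_{\lambda+1}^W\to V_{\lambda+1}^W$ is elementary and $k=e\rest V_\lambda^W\in W$, then $e=(k^+)^W$.
\end{fact}

For limit $\lambda$ this is elementary, with $k^+(A)=\bigcup_{\alpha<\lambda}k(A\cap V_\alpha)$. The value of $k^+$ is immaterial when $k$ is not an embedding.

\begin{dfn}
Let $W$ be a transitive set or class, let $\lambda\in W$ be even, and let $R=V_{\lambda+1}^W$. A set is \emph{small} if it is the range of a function in $W$ whose domain is a subset of $R$. We call $(W,F,\lambda)$ a \emph{frame} if
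\begin{enumerate}[label=(\roman*)]
\item $F=\langle F_\xi:\xi\in\OR\cap W\rangle$ is a sequence of functions $F_\xi:R\to W$,
\item $(W,\in,F)$ satisfies $\ZF$, with $F$ allowed in the schemes, and
\item every small set is included in some $\rg(F_\xi)$.
\end{enumerate}
Definability and elementarity for a frame refer to the language with $\in$, $F$ and a constant for $\lambda$.
\end{dfn}

Finite unions and products of small sets are small. So is $\bigcup_{\xi\in a}\rg(F_\xi)$, for a small set $a$ of ordinals.

Suppose $W$ satisfies that every set is ordinal definable from $X$ and an element of $R$. Then the canonical enumeration of the $\OD_X^W$ functions with domain $R$ makes $W$ a frame. Indeed, any function $f\in W$ is $G(y)$ for some such $G$ and some $y\in R$, and the map $(y,x)\mapsto G(y)(x)$ is $\OD_X^W$. This covers $L(X,R)$. In the same way $\HOD_{V_{\lambda+1}}$ is a frame, using the enumeration in $V$ of the $\OD$ functions $V_{\lambda+1}\to\HOD_{V_{\lambda+1}}$.

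\begin{dfn}
Let $(W,F,\lambda)$ be a frame. A class $\Gamma\sub\OR\cap W$ is \emph{definably closed} if it contains every ordinal definable from finitely many of its members. It is an \emph{anchor} if also $W=\bigcup_{\xi\in\Gamma}\rg(F_\xi)$. The sets $\rg(F_\xi)$ for $\xi\in\Gamma$ are then called \emph{cells}.

A \emph{$\Gamma$-embedding} is an elementary self-embedding $j$ of the frame such that $j$ fixes $\Gamma$ pointwise, its trace $k=j\rest V_\lambda^W$ is in $W$, and $j\rest R=k^+$. Let $E_\Gamma\sub R$ be the set of traces of $\Gamma$-embeddings.\footnote{A $\Sigma_1$-elementary map of this kind fixes every cell, so it is cofinal, and hence fully elementary as in \cite[Proposition 5.1]{kanamori}. Together with the formula in Proposition \ref{prop:cells}(2), this makes the definition of $E_\Gamma$ first order when $W$ is a proper class.}
\end{dfn}

Neither $\Gamma$ nor $E_\Gamma$ is assumed to be definable over $W$.

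\begin{propos}\label{prop:cells}
Let $\Gamma$ be an anchor for a frame $(W,F,\lambda)$.
\begin{enumerate}
\item Every small set is included in a cell.
\item Each $k\in E_\Gamma$ is the trace of a unique $\Gamma$-embedding $j_k$. It is given by $j_k(F_\xi(x))=F_\xi(k^+(x))$ for $\xi\in\Gamma$ and $x\in R$, and $j_k(C)=C$ for each cell $C$.
\item If $k\in E_\Gamma$ and $A\in W$, then $A\sub E_\Gamma$ iff $j_k(A)\sub E_\Gamma$.
\end{enumerate}
\end{propos}
\begin{proof}
Part 1: Let the small set be $\rg(f)$, where $f=F_\xi(y)$ and $\xi\in\Gamma$. The set of all defined values $F_\xi(y')(x)$, for $y',x\in R$, is small and definable from $\xi$. The least $\zeta$ such that $\rg(F_\zeta)$ includes it is therefore in $\Gamma$.

Part 2 is immediate.

Part 3: For a formula $\varphi$ and $\vec\xi\in\Gamma^{<\om}$, let $E_{\varphi,\vec\xi}$ be the set of $\ell\in R$ such that $\ell=\ell^+\rest V_\lambda^W$ and
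\[ (W,F)\models\forall\vec x\in R\ \big[\varphi(\vec\xi,\vec x)\leftrightarrow\varphi(\vec\xi,\ell^+(\vec x))\big]. \]
The formula in part 2 defines a $\Gamma$-embedding with trace $\ell$ exactly when $\ell$ lies in all of these sets. So $E_\Gamma$ is their intersection. Each $E_{\varphi,\vec\xi}$ belongs to $W$ and is fixed by $j_k$, so it includes $A$ iff it includes $j_k(A)$.
\end{proof}

Anchors are obtained by collapsing hulls.

\begin{propos}\label{prop:hull}
Let $(W,F,\lambda)$ be a frame and let $\Delta\sub\OR\cap W$ be definably closed. Then $Z=\bigcup_{\xi\in\Delta}\rg(F_\xi)$ is an elementary substructure including $R\cup\Delta$. Its transitive collapse is a frame with the same $R$, and the image of $\Delta$ is an anchor for it.
\end{propos}
\begin{proof}
As in the last proof, $Z$ includes every small set definable from members of $\Delta$. In particular $R\cup\Delta\sub Z$. Let $\varphi$ be a formula and $\xi_1,\dots,\xi_n\in\Delta$. For $\vec x\in R^n$, let $\zeta(\vec x)$ be the least $\zeta$, if any, such that some $v\in\rg(F_\zeta)$ satisfies $\varphi(v,F_{\xi_1}(x_1),\dots,F_{\xi_n}(x_n))$. The set $\bigcup_{\vec x}\rg(F_{\zeta(\vec x)})$ is small and definable from $\vec\xi$, so it is included in $Z$. This verifies the Tarski--Vaught test, and the rest follows.
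\end{proof}

We describe the result of adjoining a class to $W$ by the familiar device of names with infinitary sentences as labels.

\begin{dfn}
Let $W$ be a transitive model of $\ZF$ and $A\sub W$. The class $\Ss$ of \emph{sentences} is defined in $W$ by recursion. It consists of the pairs $(0,w)$ for $w\in W$, and the pairs $(1,D)$ where $D\in W$ is a set of sentences. The class $\Tr(A)\sub\Ss$ of true sentences is given by
\begin{equation}\label{eqn:truth}
(0,w)\in\Tr(A)\iff w\in A,\qquad (1,D)\in\Tr(A)\iff D\cap\Tr(A)=\emptyset.
\end{equation}
A \emph{name} is a set $\tau\in W$ of pairs $(\sigma,\phi)$, with $\sigma$ a name and $\phi\in\Ss$. Its value is
\[ \tau^A=\{\sigma^A:(\sigma,\phi)\in\tau\text{ for some }\phi\in\Tr(A)\}. \]
We let $W[A]$ be the class of all values of names.
\end{dfn}

Negation, and conjunctions and disjunctions of sets of sentences in $W$, can all be expressed in $\Ss$. Writing down the obvious names shows that $W[A]$ is transitive, includes $W$, is closed under pairing, and contains $A\cap w$ for every $w\in W$. It also contains the restriction of $\sigma\mapsto\sigma^A$ to any set of names in $W$. It has the same ordinals as $W$.

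\begin{propos}\label{prop:names}
Let $W$ and $A$ be as above.
\begin{enumerate}
\item $(W[A],\in)$ is interpreted in $(W,\in,\Tr(A))$, as a quotient of the class of names, by formulas independent of $W$ and $A$.
\item If $W$ is an inner model of $U\models\ZF$, and $W$ and $A$ are classes of $U$, then $W[A]$ is an inner model of $U$.
\end{enumerate}
\end{propos}
\begin{proof}
Define sentences in $W$ by the recursion
\[ \|\sigma\in\tau\|=\bigvee_{(\rho,\phi)\in\tau}\big(\phi\wedge\|\sigma=\rho\|\big),\qquad
\|\sigma\sub\tau\|=\bigwedge_{(\rho,\phi)\in\sigma}\big(\phi\to\|\rho\in\tau\|\big), \]
where $\|\sigma=\tau\|=\|\sigma\sub\tau\|\wedge\|\tau\sub\sigma\|$. By induction, each is true iff the corresponding relation holds between the values. This gives part 1.

Treating bounded quantifiers in the same way, we obtain such sentences for all $\Delta_0$ formulas. So $W[A]$ satisfies $\Delta_0$-Separation. In the situation of part 2, every subset of $W[A]$ in $U$ is included in the set of values of the names in some $V_\alpha^W$, and that set is in $W[A]$. Thus $W[A]$ is almost universal in $U$ and closed under the G\"odel operations. By \cite[Theorem 13.9]{jech} it is an inner model of $U$.
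\end{proof}

\section{The main argument}\label{sec:main}

Throughout this section $(W,F,\lambda)$ is a frame with an anchor $\Gamma$. For $E\sub E_\Gamma$ we put
\[ J_E=\{(k,w,j_k(w)):k\in E,\ w\in W\}. \]

Let $\PP=R^{<\om}$ be the forcing that makes $R$ countable, and let $g\sub\PP$ be generic over $V$. When we speak of definability over $W[g]$, we allow $W$ and $F$ as predicates.

Call a class $P\sub W$ of $V$ \emph{local} if $P\cap a\in W$ for every small $a$. Relations are treated as classes of tuples. Given a local $P$ and an elementary map $i$ with domain $W$, let
\[ P^\infty=\bigcup\{i(P\cap a):a\text{ is small}\}. \]
The small sets are directed under inclusion, so $P^\infty\cap i(a)=i(P\cap a)$ for every small $a$. Also, for every $b\in W$, small or not,
\begin{equation}\label{eqn:meet}
P\cap b=\emptyset\iff P^\infty\cap i(b)=\emptyset.
\end{equation}

\begin{lem}\label{lem:iteration}
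Let $E\in W$ be a non-empty subset of $E_\Gamma$. In $V[g]$ there is an elementary $i:(W,F)\to(W_\infty,F_\infty)$ such that:
\begin{enumerate}
\item $W_\infty$ is an inner model of $W[g]$, and $W_\infty$ and $F_\infty$ are definable over $W[g]$ from parameters. For each small $a$ we have $i\rest a\in W[g]$, and the sets $i(a)$, for $a$ small, cover $W_\infty$.
\item If $h\in V$ is a function from a small set into $W$ and $i\circ h\in W[g]$, then $h\in W$.
\item $J_E$ is local, and $J_E^\infty$ is definable over $W[g]$ from parameters.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\varepsilon\in\Gamma$ and $z_0\in R$ with $E=F_\varepsilon(z_0)$. For a sequence $\vec k=\langle k_n\rangle_{n<\om}$ from $R$ and $m\le n$, write $k_{mn}=k_{n-1}^+\circ\dots\circ k_m^+$, with $k_{mm}$ the identity. Call $\vec k$ a \emph{run from $z$} if $\vec k\in W[g]$ and $k_n\in F_\varepsilon(k_{0n}(z))$ for all $n$.

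Given a run from $z_0$, put $z_n=k_{0n}(z_0)$ and $E_n=F_\varepsilon(z_n)$. By induction and Proposition \ref{prop:cells}, we have $E_n\sub E_\Gamma$, so that $j_n=j_{k_n}$ is defined, and $j_n(E_n)=E_{n+1}$. Let $j_{mn}=j_{n-1}\circ\dots\circ j_m$. The tail $\langle k_{m+n}\rangle_{n<\om}$ is a run from $z_m$.

We will twice use the following observation. Let $b$ be a partial function from $R$ to the ordinals which is definable over $W[g]$ from members of $\Gamma$. Since $\PP$ is weakly homogeneous, $b$ is definable over the frame from the same parameters, so every $\Gamma$-embedding fixes it. Hence if $b(z_0)$ is defined, then along any run from $z_0$,
\begin{equation}\label{eqn:equivariant}
b(z_m)=j_{0m}(b(z_0)).
\end{equation}

\begin{clm}\label{clm:stable}
Along any run from $z_0$, each ordinal of $W$ is fixed by all but finitely many of the $j_n$.
\end{clm}
\begin{proof}
Fix $\xi\in\Gamma$; it suffices to treat the ordinals in $\rg(F_\xi)$. Say that $k\in R$ \emph{moves} $\beta$ if $F_\xi(y)=\beta\neq F_\xi(k^+(y))$ for some $y\in R$. For $k\in E_\Gamma$ and $\beta\in\rg(F_\xi)$ this just means $j_k(\beta)\neq\beta$. Let $b(z)$ be the least ordinal, if any, that is moved by infinitely many terms of some run from $z$.

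Suppose that $\beta=b(z_0)$ is defined, and take a run witnessing this. Its tails show that $b(z_m)\le\beta$ for all $m$. By (\ref{eqn:equivariant}), $j_{0m}(\beta)=\beta$ for all $m$. Then no $j_m$ moves $\beta$, a contradiction.
\end{proof}

For any run $\vec k$, let $\Tt(\vec k)$ be the class of all sequences
\begin{equation}\label{eqn:seq}
\langle F_\xi(k_{mn}(x)):m\le n<\om\rangle,
\end{equation}
where $\xi\in\OR\cap W$, $m<\om$ and $x\in R$. Here $\xi$ is not required to be in $\Gamma$, so $\Tt(\vec k)$ is definable over $W[g]$, uniformly in $\vec k$. A \emph{thread} of a run from $z_0$ is a sequence $\langle j_{mn}(w):m\le n<\om\rangle$ with $w\in W$.

\begin{clm}\label{clm:threads}
For a run $\vec k$ from $z_0$, every thread belongs to $\Tt(\vec k)$, and every member of $\Tt(\vec k)$ has a tail which is a thread.
\end{clm}
\begin{proof}
If $w=F_\xi(x)$ with $\xi\in\Gamma$, then the thread of $w$ is the sequence (\ref{eqn:seq}). Conversely, for arbitrary $\xi$, Claim \ref{clm:stable} gives a stage from which $\xi$ is fixed. From then on (\ref{eqn:seq}) is a thread.
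\end{proof}

So the direct limit of $(W,F)$ under the maps $j_{mn}$ is $\Tt(\vec k)$ modulo eventual equality, with $\in$ and $F$ evaluated on all large coordinates. It is thus definable over $W[g]$. It is also set-like there, since each element of the class of $t$ has a representative in $\bigcup_m\prod_{n\ge m}t(n)$.

\begin{clm}\label{clm:wf}
The direct limit along any run from $z_0$ is wellfounded.
\end{clm}
\begin{proof}
For any run $\vec\ell$, call an ordinal-valued $t\in\Tt(\vec\ell)$ \emph{bad} if eventual domination is illfounded on the ordinal-valued members of $\Tt(\vec\ell)$ that lie eventually below $t$. After passing to tails this concerns a set in $W[g]$, so it is absolute between $W[g]$ and $V[g]$.

If the claim fails, then by taking ranks, some run from $z_0$ has a bad thread. We may assume that the thread starts at stage $0$, because $j_{0n}(\beta)\ge j_{mn}(\beta)$. Let $\beta$ be least such that $\langle j_{0n}(\beta)\rangle_n$ is bad for some run from $z_0$, and fix such a run. There is a smaller bad thread. So there are $m$ and $\beta'<j_{0m}(\beta)$ such that $\langle j_{mn}(\beta')\rangle_{n\ge m}$ is bad. Choose $\xi\in\Gamma$ with $\beta,\beta'\in\rg(F_\xi)$.

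Let $b(z)$ be the least ordinal of the form $F_\xi(y)$, if any, such that $\langle F_\xi(\ell_{0n}(y))\rangle_n$ is bad for some run $\vec\ell$ from $z$. Then $b(z_0)=\beta$, and the tail of our run shows that $b(z_m)\le\beta'<j_{0m}(\beta)$. This contradicts (\ref{eqn:equivariant}).
\end{proof}

\begin{clm}\label{clm:complete}
There is a run from $z_0$ such that for every $m$ and every $k\in E_m$, there are infinitely many $n\ge m$ with $k_n=k_{mn}(k)$.
\end{clm}
\begin{proof}
In $W[g]$, list $\om\times R$ so that each pair occurs infinitely often, and fix $k^*\in E$. Suppose that the $n$th pair is $(m,k)$. If $m\le n$ and $k\in E_m$, put $k_n=k_{mn}(k)$. Otherwise put $k_n=k_{0n}(k^*)$. In both cases $k_n\in E_n$.
\end{proof}

Fix such a run. Let $(W_\infty,F_\infty)$ be the transitive collapse of its direct limit, and let $i$ be the limit map from stage $0$. Write $[t]$ for the element represented by $t$.

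For $\xi\in\Gamma$ we have $i(F_\xi(x))=[\langle F_\xi(k_{0n}(x))\rangle_n]$. So the restriction of $i$ to any cell, and hence to any small set, is in $W[g]$. A thread that starts in a cell $C$ stays in $C$, so it represents an element of $i(C)$. Since $i$ is increasing on ordinals, $W_\infty$ contains all ordinals of $W[g]$. This proves part 1.

\begin{clm}\label{clm:descent}
Part 2 holds.
\end{clm}
\begin{proof}
Let $a$ be the domain of $h$. For $u\in a$, let $\xi_u$ be the least $\xi$ such that $i(h(u))$ is represented by a sequence (\ref{eqn:seq}) with this $\xi$. The map $u\mapsto\xi_u$ is in $W[g]$. Fix a $\PP$-name for it in $W$, and let $d$ be the set of ordinals that some condition forces to be its value at some $u\in a$. Then $d$ is small, since $\PP\times a$ is. Let $C$ be a cell including $\bigcup_{\xi\in d}\rg(F_\xi)$.

For each $u\in a$ we have $j_{0n}(h(u))\in\rg(F_{\xi_u})\sub C$ for all large $n$. Since $j_{0n}(C)=C$, it follows that $h(u)\in C$. Therefore
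\[ h=(i\rest C)^{-1}\circ(i\circ h)\in W[g]. \]
Let $\dot h\in W$ be a $\PP$-name for $h$. As $h\in V$, some $p\in g$ forces $\dot h=\check h$ over $V$. Forcing for atomic formulas is absolute between $W$ and $V$, so $h=\{v\in a\times C:p\Vdash\check v\in\dot h\}\in W$.
\end{proof}

The last claim, together with Claim \ref{clm:threads}, gives part 3.

\begin{clm}\label{clm:tail}
$J_E$ is local. For threads $s,t,u$ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $([s],[t],[u])\in J_E^\infty$.
\item For all large $n$, $s(n)\in E_n$ and $j_{s(n)}(t(n))=u(n)$.
\item For infinitely many $n$, $s(n)=k_n$ and $u(n)=t(n+1)$.
\end{enumerate}
\end{clm}
\begin{proof}
For a cell $C=\rg(F_\xi)$, the triples in $J_E$ with middle coordinate in $C$ form the small set
\[ J^C=\{(k,F_\xi(x),F_\xi(k^+(x))):k\in E,\ x\in R\}. \]
The middle coordinates of the triples in any small set lie in a single cell. So $J_E$ is local and $J_E^\infty=\bigcup_C i(J^C)$. By the displayed formula,
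\[ j_{0n}(J^C)=\{(k,w,j_k(w)):k\in E_n,\ w\in C\}. \]
Hence (a) is equivalent to the condition in (b) at any one stage $n$ at which all three threads are defined. Thus (a) and (b) are equivalent. Also (c) implies (a), because $j_{k_n}(t(n))=t(n+1)$. Finally, if (b) holds, then $s(n)=k_n$ infinitely often by Claim \ref{clm:complete}, and (c) follows.
\end{proof}

This proves the lemma.
\end{proof}

\begin{tm}\label{tm:main}
Let $(W,F,\lambda)$ be a frame with an anchor $\Gamma$, let $R=V_{\lambda+1}^W$, and let $E\sub E_\Gamma$. The following are equivalent:
\begin{enumerate}
\item $E\in W$.
\item Every subset of $R$ in $W[J_E]$ belongs to $W$.
\item $W[J_E]\models\ZF$, and every function $R\to W$ in $W[J_E]$ belongs to $W$.
\end{enumerate}
\end{tm}

\begin{proof}
Clause 3 implies clause 2 by passing to characteristic functions. Clause 2 implies clause 1 because $E=\{k\in R:(k,\emptyset,\emptyset)\in J_E\}$ is the value of a name.

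Assume clause 1. We may suppose that $E\ne\emptyset$. Write $J=J_E$ and take $i$ and $W_\infty$ from Lemma \ref{lem:iteration}; the numbering of claims continues from its proof. Let $T=\Tr(J)$, a class of $V$. Let $T'$ be the class of sentences of $W_\infty$ that are true for $J^\infty$. By the lemma, $T'$ is definable over $W[g]$.

\begin{clm}\label{clm:truth}
$T$ is local and $T^\infty=T'$.
\end{clm}
\begin{proof}
For $\alpha\in\OR\cap W$, let $\Ss_\alpha\in W$ be the set of sentences of rank ${<\alpha}$, and let $T_\alpha=T\cap\Ss_\alpha$. Consider the statements
\begin{itemize}
\item[$(A_\alpha)$] for all $\phi\in\Ss_\alpha$, $\phi\in T$ iff $i(\phi)\in T'$;
\item[$(B_\alpha)$] $T_\alpha$ is local and $T_\alpha^\infty=T'\cap i(\Ss_\alpha)$.
\end{itemize}
Now $(B_\alpha)$ implies $(A_{\alpha+1})$. For a sentence $(0,w)$, this is because $w\in J$ iff $i(w)\in J^\infty$. For a sentence $(1,D)\in\Ss_{\alpha+1}$ we have $D\sub\Ss_\alpha$, and we apply (\ref{eqn:meet}) to $T_\alpha$ and $D$. At $0$ and at limits, $(A_\alpha)$ follows from the earlier instances. So it suffices to show that $(A_\alpha)$ implies $(B_\alpha)$. Then $(B_\alpha)$ holds for all $\alpha$, which gives the claim.

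Assume $(A_\alpha)$. For a false sentence $\phi=(1,D)$, let $h(\phi)$ be the least $\xi$ such that $\rg(F_\xi)$ meets $D\cap T$. For all other sentences let $h(\phi)=0$. Define $h'$ in the same way from $F_\infty$ and $T'$. For $\phi=(1,D)\in\Ss_\alpha$, the sentences
\[ \phi|\xi=\Big(1,\ D\cap\bigcup_{\zeta<\xi}\rg(F_\zeta)\Big) \]
are also in $\Ss_\alpha$. If $\phi$ is false, then $h(\phi)$ is the unique $\xi$ such that $\phi|\xi$ is true and $\phi|(\xi+1)$ is false. So $(A_\alpha)$ gives
\[ i(h(\phi))=h'(i(\phi))\quad\text{for all }\phi\in\Ss_\alpha. \]

Let $a\sub\Ss_\alpha$ be small. Since $i\rest a\in W[g]$, and $T'$ and $h'$ are definable there, Lemma \ref{lem:iteration}(2) applies to $h\rest a$ and to the characteristic function of $T$ on $a$. Both are therefore in $W$. In particular, $T_\alpha$ is local.

Since $h\rest a\in W$, there is a small set $b$ that meets $D\cap T$ whenever $(1,D)\in a\setminus T$. Enlarge $b$ so that it contains $w$ whenever $(0,w)\in a$. For every small $c\supseteq b$ we then have
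\[ T_\alpha\cap a=\{(0,w)\in a:w\in J\cap c\}\cup\{(1,D)\in a:D\cap(T_\alpha\cap c)=\emptyset\}. \]
The sets $T_\alpha\cap a$, $J\cap c$ and $T_\alpha\cap c$ are in $W$, so we may apply $i$ to this equation. As $c$ varies, the sets $i(c)$ cover $W_\infty$. Hence, for sentences in $i(a)$,
\[ (0,w)\in T_\alpha^\infty\iff w\in J^\infty,\qquad
(1,D)\in T_\alpha^\infty\iff D\cap T_\alpha^\infty=\emptyset. \]
As $a$ varies, the sets $i(a)$ cover $i(\Ss_\alpha)$. So $T_\alpha^\infty$ obeys the recursion (\ref{eqn:truth}) for $J^\infty$ on all of $i(\Ss_\alpha)$. Since $W_\infty$ is wellfounded, that recursion has only one solution, and $(B_\alpha)$ follows.
\end{proof}

\begin{clm}\label{clm:elementary}
$i:(W,\in,T)\to(W_\infty,\in,T')$ is elementary.
\end{clm}
\begin{proof}
We show by induction on formulas that the relation $P$ defined in the first structure is local, and that $P^\infty$ is the relation $P'$ defined by the same formula in the second. For atomic formulas this follows from Claim \ref{clm:truth} and the elementarity of $i$ on $W$. The Boolean steps are immediate.

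Suppose that $P=\{u:\exists v\ Q(u,v)\}$, where $Q$ is local and $Q^\infty=Q'$. Each section $Q_u=\{v:Q(u,v)\}$ is local, and $(Q_u)^\infty=Q'_{i(u)}$. Let $h(u)$ be the least $\xi$ such that $\rg(F_\xi)$ meets $Q_u$, or $0$ if $Q_u$ is empty. Define $h'$ likewise from $F_\infty$ and $Q'$. By (\ref{eqn:meet}), $i(h(u))=h'(i(u))$.

Let $a$ be a small set of tuples. As $h'$ is definable over $W[g]$, Lemma \ref{lem:iteration}(2) gives $h\rest a\in W$. So some small set $b$ contains a witness for every $u\in P\cap a$. For every small $c\supseteq b$, the set $P\cap a$ is the projection of $Q\cap(a\times c)$. Hence $P\cap a\in W$, and $i(P\cap a)$ is the projection of $Q'\cap(i(a)\times i(c))$. Letting $c$ vary, we obtain $i(P\cap a)=P'\cap i(a)$.
\end{proof}

By Claim \ref{clm:elementary} and Proposition \ref{prop:names}(1), setting $\hat\imath(\tau^J)=i(\tau)^{J^\infty}$ defines an elementary embedding
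\begin{equation}\label{eqn:lift}
\hat\imath:W[J]\to W_\infty[J^\infty]
\end{equation}
extending $i$. By Proposition \ref{prop:names}(2), its target is an inner model of $W[g]$. So $W[J]\models\ZF$. If $f:R\to W$ is in $W[J]$, then $i\circ f=\hat\imath(f)\circ(i\rest R)\in W[g]$, and Lemma \ref{lem:iteration}(2) gives $f\in W$.
\end{proof}

\begin{cor}\label{cor:main}
Let $E\in W$ with $E\sub E_\Gamma$, and write $N=V_{\lambda+2}^W$.
\begin{enumerate}
\item $V_{\lambda+2}^{W[J_E]}=N$, and $\langle j_k\rest N:k\in E\rangle$ is a family of elementary self-embeddings of $N$ belonging to $W[J_E]$.
\item If $k,\ell\in E$ and $\ell^+(\ell)=k$, then in $W[J_E]$, $j_\ell\rest N$ is a square root of $j_k\rest N$.
\item If $\lambda$ is a limit, $R=V_{\lambda+1}$ and $\lambda$-$\DC$ holds, then $W[J_E]\models\lambda$-$\DC$.
\end{enumerate}
\end{cor}
\begin{proof}
Part 1: Since no subset of $R$ is added, the ranks of the two models agree up to $\lambda+2$, by induction. The family is read off from $J_E\cap(R\times N\times N)$.

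Part 2: For a cell $C=\rg(F_\xi)$, the set $j_\ell\rest C=\{(F_\xi(x),F_\xi(\ell^+(x))):x\in R\}$ is small, and $j_\ell$ sends it to $j_k\rest C$. Every coded subset of $j_\ell\rest N$ is included in some $j_\ell\rest(C\cap N)$, and these sets are themselves coded. Now take the union over $C$.

Part 3: We use the standard argument recorded in \cite[Corollary 4.3]{S}. Consider an instance of $\lambda$-$\DC$ in $W[J_E]$, on a set $Y$. That model has a surjection $\pi:\alpha\times R\to Y$ for some ordinal $\alpha$. Any sequence $\vec x$ from $R$ determines a sequence $\vec y$ from $Y$ by $\vec y(\beta)=\pi(\xi_\beta,\vec x(\beta))$, where $\xi_\beta$ is least such that $\pi[\{\xi_\beta\}\times R]$ contains a successor of $\vec y\rest\beta$. In $V$, choose $\vec x$ of length $\lambda$ so that each $\vec y(\beta)$ is such a successor. Then $\vec x$ is coded in $V_{\lambda+1}$, so $\vec y\in W[J_E]$.
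\end{proof}

\begin{rem}\label{rem:finite}
Each single axiom of $\ZF$ in $W[J_E]$, and each of the other conclusions above, was derived from finitely many axioms of $(W,\in,F)$. So for any finite list of conclusions, it is enough that $(W,\in,F)$ satisfy a sufficiently large finite fragment of $\ZF$. We use this in \S\S\ref{sec:HOD} and \ref{sec:con}.
\end{rem}

\section{Embeddings of $L(X,V_{\lambda+1})$}\label{sec:LX}

Let $W=L(X,R)$ and $N$ be as in Definition \ref{dfn:LX}, and let $F$ enumerate the $\OD_X^W$ functions with domain $R$. To apply Theorem \ref{tm:main} we must find an anchor. The first step is Woodin's reduction to an ultrapower map \cite{woodin}; compare \cite[Proposition 3.5]{S}. A $\lambda$-embedding $j$ is \emph{weakly proper} if each element of $W$ has the form $j(f)(x)$, with $f\in W$ a function on $R$ and $x\in R$.

\begin{lem}\label{lem:wp}
Every $\lambda$-embedding $j$ of $W$ agrees on $N$ with a weakly proper one, which is uniformly definable from $j\rest N$ in $W(j\rest N)$.
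\end{lem}
\begin{proof}
Let $Y$ be the class of all $j(f)(x)$. It includes $R\cup\rg(j)$ and is closed under pairing. Given $f$ and a formula $\varphi$, minimizing ordinals as in Proposition \ref{prop:hull} yields $f':R\to W$ in $W$ such that
\[ W\models\forall x\in R\ \big[\exists v\,\varphi(v,f(x))\to\exists y\in R\ \varphi(f'(y),f(x))\big]. \]
Applying $j$ shows that $Y\prec(W,\in)$. The transitive collapse of $Y$ is $L(j(X),R)$, which equals $W$ by the elementarity of $j$. The collapsing map $\pi$ fixes each subset of $R$ in $Y$. So $\pi\circ j$ is weakly proper and agrees with $j$ on $N$. Equality and membership between the elements $j(f)(x)$ are decided by $j\rest N$, which gives the definability.
\end{proof}

\begin{lem}\label{lem:anchor}
Let $\Ff$ be as in Theorem \ref{tm:families}. There is an anchor $\Gamma$ for $(W,F,\lambda)$ such that every member of $\Ff$ extends to a $\Gamma$-embedding.
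\end{lem}
\begin{proof}
For $e\in\Ff$, let $\hat e$ be the weakly proper extension given by Lemma \ref{lem:wp}. It fixes $X$, so it preserves $F$. Let $\Delta$ be the class of ordinals fixed by every $\hat e$. Then $\Delta$ is definably closed.

We check that $\Delta$ is a proper class. Pass to a generic extension of $W(\Ff)$ in which the transitive closure of $\{N,\Ff\}$ is countable. This extension satisfies $\ZFC$. Let $\delta$ be a strong limit cardinal of uncountable cofinality there. Every function $R\to\delta$ is bounded, so each $\hat e$ is continuous at $\delta$. For infinite $\alpha<\delta$ we have $|\hat e(\alpha)|\le|\alpha|^{\aleph_0}<\delta$. So $\delta\in\Delta$.

Let $Z$ be the hull of Proposition \ref{prop:hull} and $\pi$ its collapsing map. The index of the constant function with value $X$ is in $\Delta$, so $X\in Z$. As $Z$ is a proper class including $R$, its collapse is $(W,F)$. It follows that $N\sub Z$ and that $\pi\rest N$ is the identity. Each $\hat e$ maps $Z$ into $Z$. Put $\Gamma=\pi[\Delta]$. By Fact \ref{fact:plus}, $\pi\circ\hat e\circ\pi^{-1}$ is a $\Gamma$-embedding, and it extends $e$.
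\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:families}]
Clause 3 implies clause 2, and clause 2 implies clause 1. Suppose that the set $E$ of traces is in $W$, and take $\Gamma$ from Lemma \ref{lem:anchor}. Then $\Ff=\{j_k\rest N:k\in E\}$, so $W(\Ff)\sub W[J_E]$. Theorem \ref{tm:main} gives clause 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:single}]
Each sequence $\langle j^n(A)\rangle_n$ is coded by a subset of $R$ in $W(j\rest N)$. So clause 1 implies clause 2, which implies clause 3.

Assume clause 3, and let $k$ be the trace of $j$. If $k$ is the identity then so is $j\rest N$, so we may assume $\crit(j)<\lambda$. We will replace $X$ by a generator that $j$ fixes. Put $k_n=j^n(k)$ and $X_n=j^n(X)$. Since $j\rest R=k^+\in W$, the sequence $\langle(k_n,X_n)\rangle_n$ is in $W$. Its image under $j$ is $\langle(k_{n+1},X_{n+1})\rangle_n$.

Let $X'$ be the set of pairs $(\ell,x)\in R\times R$ such that for some $d\in\mathbb Z$ and all large $n$,
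\[ (\ell^+)^n(\ell)=k_{n+d}\quad\text{and}\quad(\ell^+)^n(x)\in X_{n+d}. \]
Shifting the sequence does not change this set, so $j(X')=X'$. The $k_n$ have distinct critical points, so for $\ell=k$ only $d=0$ is possible. Hence $(k,x)\in X'$ iff $x\in X$. Therefore $W=L(X',R)$, and Theorem \ref{tm:families}, applied with $X'$ and $\Ff=\{j\rest N\}$, gives clause 1.
\end{proof}

\section{An inner model between $\HOD$ and $\HOD_{V_{\lambda+1}}$}\label{sec:HOD}

In this section we assume $\ZFC$. By \cite[Theorem B]{ABGL}, a cardinal $\lambda$ is ultraexacting iff for every ordinal definable $A\sub V_{\lambda+1}$, the structure $(V_{\lambda+1},\in,A)$ has a non-trivial elementary self-embedding. This hypothesis supplies no embedding of a proper class, so we apply the main theorem to a hull.

\begin{lem}\label{lem:condense}
Let $(H,F,\lambda)$ be a frame, where $H$ is a proper class, $\lambda$ is a limit and $V_{\lambda+1}\sub H$. Let $n$ be a large integer of the meta-theory. There are a transitive set structure $(W,\bar F,\lambda)$, a set $\Gamma$ and a set $A\sub V_{\lambda+1}$, all in $H$ and definable in the frame, such that:
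\begin{enumerate}
\item $V_{\lambda+1}\in W$, and $(W,\bar F,\lambda)$ embeds $\Sigma_n$-elementarily into $(H,F,\lambda)$.
\item $\Gamma$ is an anchor for $(W,\bar F,\lambda)$.
\item $e\rest V_\lambda\in E_\Gamma$ for every elementary self-embedding $e$ of $(V_{\lambda+1},\in,A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\eta>\lambda$ be least such that $H_\eta=(V_\eta^H,F\rest\eta,\lambda)$ is $\Sigma_n$-elementary in the frame and no function in $H$ maps $V_{\lambda+1}$ cofinally into $\eta$. Let $\Delta$ be the set of ordinals definable over $H_\eta$. By the second condition on $\eta$, the proof of Proposition \ref{prop:hull} works in $H_\eta$ for all formulas. Let $(W,\bar F)$ be the collapse of the resulting hull, and let $\Gamma$ be the image of $\Delta$.

Let $A$ code the theory of $H_\eta$ with parameters from $V_{\lambda+1}$. A statement about $(W,\bar F)$ with parameters from $\Gamma\cup V_{\lambda+1}$ translates into one about $H_\eta$ with only the parameters from $V_{\lambda+1}$. So an embedding that preserves $A$ has its trace in all of the sets $E_{\varphi,\vec\xi}$ from the proof of Proposition \ref{prop:cells}.
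\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:HOD}]
First consider any frame $(W,F,\lambda)$ with $R=V_{\lambda+1}$, an anchor $\Gamma$, and a non-trivial $k\in E_\Gamma$. Let $E=\{k\}$ and $J=J_E$. In the proof of Lemma \ref{lem:iteration} there is then just one run from $z_0$, given by $k_0=k$ and $k_{n+1}=k_n^+(k_n)$, and it lies in $W$. So $W_\infty$, $J^\infty$ and
\[ M_k=W_\infty[J^\infty] \]
are definable over the frame from $k$, by formulas that do not mention $\Gamma$. By Proposition \ref{prop:names}, $M_k$ is an inner model of $W$. By Corollary \ref{cor:main} and (\ref{eqn:lift}), it satisfies $\lambda'$-$\DC$ and has a non-trivial embedding of its $V_{\lambda'+2}$, where $\lambda'=i(\lambda)$.

We claim that $M_k$ contains every set of ordinals of the form $B=F_\xi(\emptyset)$. For this we use the $*$-map, as in \cite[\S6]{S}. By Claim \ref{clm:stable}, $B$ and each ordinal $\alpha$ are fixed by almost all $j_n$. So the corresponding constant sequences represent elements $B^*$ and $\alpha^*$ of $W_\infty$, and $\alpha\in B$ iff $\alpha^*\in B^*$. By Claim \ref{clm:tail}(b), the ordinals $\alpha^*$ are exactly the ordinals $\beta$ with $(i(k),\beta,\beta)\in J^\infty$. The map $\alpha\mapsto\alpha^*$ is the increasing enumeration of this class, so its initial segments are in $M_k$. Hence $B\in M_k$.

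Being an inner model is a first order property. So one sentence $\sigma$ in the language of frames expresses the following. For some $k\in V_{\lambda+1}$, the formulas above define an inner model which contains every set of ordinals $F_\xi(\emptyset)$ and which, for some limit $\lambda'$, satisfies $\lambda'$-$\DC$ and has a non-trivial embedding of its $V_{\lambda'+2}$. We have shown that $\sigma$ holds in every frame of the kind considered.

Now let $\lambda$ be ultraexacting, and let $H=\HOD_{V_{\lambda+1}}$, with $F$ enumerating the $\OD$ functions $V_{\lambda+1}\to H$. Apply Lemma \ref{lem:condense} with $n$ large. The set $A$ is $\OD$, so $E_\Gamma$ has a non-trivial member. By Remark \ref{rem:finite}, $\sigma$ holds in $(W,\bar F,\lambda)$, and therefore in $(H,F,\lambda)$. Let $M\sub H$ be the resulting inner model. Every $\OD$ set of ordinals has the form $F_\xi(\emptyset)$, and so belongs to $M$. Since $\HOD\models\ZFC$, it follows that $\HOD\sub M$.
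\end{proof}

\section{Relative consistencies}\label{sec:con}

An $I_0$-embedding need not have a square root which is again an $I_0$-embedding. It does have many square roots that act on a given hull, and Theorem \ref{tm:main} lets us adjoin a dense set of these all at once.

\begin{proof}[Proof of Theorem \ref{tm:con}]
By \cite[Theorem 8.5]{S}, if $\ZF+\lambda$-$\DC$ is consistent with a non-trivial embedding of $V_{\lambda+2}$, then $\ZFC+I_0$ is consistent. This direction was first observed by Goldberg \cite{G}.

For the converse, assume $\ZFC$ and let $\tilde\jmath:L(V_{\lambda+1})\to L(V_{\lambda+1})$ witness $I_0$. Then $\lambda$ is a limit and $\tilde\jmath(\lambda)=\lambda$. Let $k=\tilde\jmath\rest V_\lambda$. It suffices to produce a model of any given finite part of the desired theory. Apply Lemma \ref{lem:condense} to $H=L(V_{\lambda+1})$, with $n$ large enough for Remark \ref{rem:finite}. The sets $A$ and $E_\Gamma$ are definable in $H$ from $\lambda$, so $\tilde\jmath$ fixes them. In particular $k\in E_\Gamma$. Let
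\[ S=\{\ell\in E_\Gamma:\ell^+(\ell)=k\}. \]
Then $S\in H$ and $k\in\tilde\jmath(S)$.

Let $U=\{\ell\rest V_\alpha:\ell\in S,\ \alpha<\lambda\}$, a subset of $V_\lambda$. For each $u\in U$ choose $\ell_u\in S$ extending $u$. The family $\langle\ell_u:u\in U\rangle$ is coded by some $c\in V_{\lambda+1}$. So
\[ E=\{k\}\cup\{\ell_u:u\in U\} \]
belongs to $W$, whether or not $S$ does.

By Theorem \ref{tm:main} and Corollary \ref{cor:main}, $W[J_E]$ satisfies the required axioms of $\ZF$ and $\lambda$-$\DC$. Its $L(V_{\lambda+1})$ is $W$, so it satisfies $V_{\lambda+2}\sub L(V_{\lambda+1})$. In this model $j=j_k\rest V_{\lambda+2}^W$ is a non-trivial elementary embedding, and each $\ell_u$ extends to a square root of $j$.

Let $B$ be the set of maps $\ell:V_\lambda\to V_\lambda$ with $\ell\rest V_\alpha\in U$ for all $\alpha<\lambda$. It is definable over $V_{\lambda+1}$ from $c$. So $j(B)$ and $\tilde\jmath(B)$ are both the set defined in the same way from $k^+(c)$. Since $S\sub B$, we get $k\in j(B)$, that is, $B\in\mu_j$. This gives $(\dagger)$.
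\end{proof}

Property $(\dagger)$ says that the closure of the set of traces of square roots has measure one. We finish by showing that the closure cannot be omitted.

\begin{propos}\label{prop:null}
Let $\lambda$ be even and suppose that $V_{\lambda+2}\sub L(V_{\lambda+1})$. Let $j:V_{\lambda+2}\to V_{\lambda+2}$ be non-trivial and elementary. Then the set of traces of elementary self-embeddings of $V_{\lambda+2}$ is not in $\mu_j$.
\end{propos}
\begin{proof}
By the proof of \cite[Theorem 8.2]{S}, every elementary self-embedding of $V_{\lambda+2}$ extends to one of $W=L(V_{\lambda+1})$. By Lemma \ref{lem:anchor}, they all extend to $\Gamma$-embeddings for a single anchor $\Gamma$. The set of their traces is in $W$. So it suffices to show that there is no pair $(E,k)$ such that $E\in W$, $E\sub E_\Gamma$, $k\in E_\Gamma$ is non-trivial, and $k\in j_k(E)$.

Suppose that $(E,k)$ is such a pair, with $\kappa=\crit(k)$ as small as possible. Write $E=F_\xi(z)$ with $\xi\in\Gamma$. Let $\Phi(z,\kappa)$ say that there are $\ell\in F_\xi(z)$ and $z'\in V_{\lambda+1}$ such that $\ell^+(z')=z$ and $\ell$ moves an ordinal below $\kappa$. Then $k$ and $z$ witness $\Phi(j_k(z),j_k(\kappa))$. So $\Phi(z,\kappa)$ holds; let $\ell$ and $z'$ witness it, and put $E'=F_\xi(z')$. Now $\ell\in E\sub E_\Gamma$ and $j_\ell(E')=E$. By Proposition \ref{prop:cells}, $E'\sub E_\Gamma$. Thus $(E',\ell)$ is another such pair, and $\crit(\ell)<\kappa$, a contradiction.
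\end{proof}

\section{Questions}

The two questions at the end of \cite{S} are not settled here. They ask for the strength of an embedding of $V_{\lambda+2}$ when no choice principle is assumed, and for the strength of an embedding of $V_{\lambda+3}$.\footnote{A preprint of McCallum \cite{mccallum} claims that the latter is inconsistent with $\ZF$. Nothing in this paper depends on that claim.} Our results suggest two more.

\begin{enumerate}
\item What is the strength of $\ZF+\lambda$-$\DC$ together with a non-trivial elementary $j:V_{\lambda+2}\to V_{\lambda+2}$ such that $\mu_j$-almost every $\ell$ extends to a square root of $j$? By Proposition \ref{prop:null}, this theory refutes $V_{\lambda+2}\sub L(V_{\lambda+1})$.
\item Suppose that $W=L(N)$, where $N=V_{\lambda+2}^W$, and that $W$ has no surjection from any $\alpha\times V_{\lambda+1}^W$ onto $N$. Can adjoining a proper embedding of $W$ enlarge $V_{\lambda+2}$? Such a $W$ is not a frame, and Claim \ref{clm:threads} is not available.
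\end{enumerate}

\end{document}
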